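\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bn}{{\bf n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{A sharp criterion for completeness of multimode squeezed number states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The Fock states $|n_1,\dots,n_N\ra$ whose images under interferometers and squeezers resolve the identity in their parity sector, with a positive measure, are determined for every number of modes $N$. For $N=1$ they are exactly the odd states. For $N\geq 2$ they are exactly the states with $n_1+\dots+n_N>N/2$, of either parity. In all other cases no positive measure gives even a frame. The measures are constructed from quadratic maps adapted to the zeros of the wave function.
\end{abstract}
\noindent{\bf PACS No.: 42.50.Dv, 03.65.Fd}
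\bigskip

The $N$-mode squeezed number states [1,2]
\begin{equation}
U|\bn\ra\ ;\quad U=D(\xi)V\ ;\quad
D(\xi)=\exp\Big(\frac12\sum_{j,k}(\xi_{jk}a_j^\dagger a_k^\dagger-\xi_{jk}^*a_ja_k)\Big),
\label{states}
\end{equation}
arise when a Fock state $|\bn\ra=|n_1,\dots,n_N\ra$ passes through an interferometer and a squeezer. Here $V$ transforms the $a_j^\dagger$ by a unitary matrix and $\xi$ is a complex symmetric matrix. Up to phases the operators $U$ form the metaplectic group ${\cal G}$, generated by the homogeneous quadratic Hamiltonians, and the states \eqref{states} are generalized coherent states of this group [3]. Since ${\cal G}$ contains no displacements, they all have parity $\epsilon=(-1)^{|\bn|}$, where $|\bn|=n_1+\dots+n_N$. The question of completeness is whether some positive measure $\mu$ on ${\cal G}$ gives, in the weak sense,
\begin{equation}
X=\int d\mu(U)\;U|\bn\ra\la\bn|U^\dagger=I_\epsilon ,
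\label{res}
\end{equation}
where $I_\epsilon$ projects onto the sector of parity $\epsilon$.

For one mode $V$ contributes only a phase. With $\zeta=(\xi/|\xi|)\tanh|\xi|$ one then has
\begin{equation}
\frac1{2\pi}\int_{|\zeta|<1}\frac{d^2\zeta}{(1-|\zeta|^2)^2}\,
D(\xi)|2n+1\ra\la 2n+1|D(\xi)^\dagger=I_{-}.
\label{one}
\end{equation}
This follows from Schur's lemma [3], and Chaturvedi [4] proved it directly by evaluating an integral of Jacobi polynomials. For even states the same integral diverges. For the squeezed vacuum no other positive measure works [5], although a weaker resolution exists by analytic continuation [6]. For $N\geq2$ the invariant measure is of no use, as neither parity sector carries a square integrable representation of ${\cal G}$, and a product of copies of \eqref{one} covers only the states that are odd in every mode. The closest multimode results come from the theory of reproducing subgroups [7--10], where one fixes a subgroup of ${\cal G}$ with its Haar measure and characterizes the admissible vectors. This yields \eqref{res} for some Fock states, but failure for a subgroup says nothing about other measures.

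In this letter we decide the question for every Fock state. We show that {\it a positive measure satisfying \eqref{res} exists if and only if}
\begin{equation}
N=1\ \mbox{ and }\ n_1\mbox{ is odd},\qquad\mbox{or}\qquad N\geq2\ \mbox{ and }\ |\bn|>N/2 .
\label{crit}
\end{equation}
{\it When \eqref{crit} fails, no positive measure satisfies even the frame condition}
\begin{equation}
c_-I_\epsilon\leq X\leq c_+I_\epsilon\ ;\quad 0<c_-\leq c_+<\infty .
\label{frame}
\end{equation}
We first prove the negative statement. We then establish five rules, (A)--(E), for building measures and apply them to the states in \eqref{crit}. Throughout, $C$ denotes positive constants whose value may change.

Let $\hat n=\sum_j a_j^\dagger a_j$, and for $0<t<1$ put $y=1-t^2$ and
\begin{equation}
F_U(t)=\la\bn|U^\dagger t^{\hat n}U|\bn\ra\ ;\quad
T(t)={\rm Tr}(t^{\hat n}I_\epsilon)=\tfrac12\big[(1-t)^{-N}+\epsilon(1+t)^{-N}\big].
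\label{FT}
\end{equation}
In terms of the Hermite functions $h_{\bf m}(x)=\la x|{\bf m}\ra$, $x\in\R^N$, the kernel of $t^{\hat n}$ is given by Mehler's formula [11]
\begin{equation}
G_t(x,x')=\sum_{\bf m}t^{|{\bf m}|}h_{\bf m}(x)h_{\bf m}(x')
=(\pi y)^{-N/2}\exp\Big(-\frac{(1+t^2)(|x|^2+|x'|^2)-4t\,x\cdot x'}{2y}\Big).
\label{mehler}
\end{equation}
Taking diagonal matrix elements of \eqref{frame} and summing gives $c_-T(t)\leq\int F_U(t)\,d\mu\leq c_+T(t)$. We claim that, whenever \eqref{crit} fails,
\begin{equation}
(1-t)^NF_U(t)\leq C\,F_U(1/2)\ ;\quad 1/2\leq t<1,
\label{dom}
\end{equation}
with $C$ independent of $U$ and $t$. The right side is $\mu$-integrable, and the left side tends to zero as $t\to1$ because $F_U\leq1$. By dominated convergence $(1-t)^N\int F_U(t)\,d\mu\to0$. But $(1-t)^NT(t)\to1/2$, so \eqref{dom} rules out \eqref{frame}.

To prove \eqref{dom} for $|\bn|\leq N/2$ we use the Bargmann representation [12], with variable $\alpha\in\mathbb{C}^N$. There $U|0\ra$ is a multiple of $\exp(\alpha^TZ\alpha/2)$, with $Z$ symmetric and $\|Z\|<1$, and each $Ua_j^\dagger U^\dagger$ is linear in $\alpha$ and $\partial/\partial\alpha$. Hence $U|\bn\ra$ is represented by $Q(\alpha)\exp(\alpha^TZ\alpha/2)$, where $Q$ is a polynomial of degree at most $|\bn|$, and
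\begin{equation}
F_U(t)=(\pi t)^{-N}\int d^{2N}\alpha\;|Q(\alpha)|^2\exp\big({\rm Re}\,\alpha^TZ\alpha-|\alpha|^2/t\big).
\label{barg}
\end{equation}
A unitary change of variables makes $Z$ diagonal with entries in $[0,1)$. At $t=1/2$ the exponent is at least $-3|\alpha|^2$, so that $\|Q\|^2\equiv\int|Q|^2e^{-3|\alpha|^2}d^{2N}\alpha\leq CF_U(1/2)$. The polynomials in question form a finite dimensional space, and therefore $|Q(\alpha)|^2\leq C\|Q\|^2(1+|\alpha|^2)^{|\bn|}$. For every $t$ the exponent is at most $-(1-t)|{\rm Re}\,\alpha|^2-|{\rm Im}\,\alpha|^2$. Inserting these bounds in \eqref{barg} we find
\begin{equation}
F_U(t)\leq C(1-t)^{-N/2-|\bn|}F_U(1/2),
\label{growth}
\end{equation}
which implies \eqref{dom}.

The other case in which \eqref{crit} fails is $N=1$ with $n=n_1$ even. Up to a phase space rotation, which commutes with $t^{\hat n}$, the wave function of $U|n\ra$ is $\sqrt\lambda\,h_n(\lambda x)$ with $0<\lambda\leq1$. Thus
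\begin{equation}
F_U(t)/\lambda=\iint dx\,dx'\,G_t(x,x')\,h_n(\lambda x)h_n(\lambda x').
\end{equation}
Since $h_n$ is bounded and $\iint G_t=2\sqrt{\pi/y}$, this is at most $C(1-t)^{-1/2}$. At $t=1/2$ the right side is continuous and strictly positive on $0\leq\lambda\leq1$, positivity at $\lambda=0$ being due to $h_n(0)\neq0$. This gives \eqref{dom} again and completes the proof of the negative statement.

We now turn to the construction of measures. Let $\psi$ be a wave function of definite parity. We call a function $f\geq0$ on $\R^N$ {\it attainable} from $\psi$ if there is a positive measure $\mu$ on ${\cal G}$ such that
\begin{equation}
\int d\mu(U)\,|\la\varphi|U\psi\ra|^2=\int d^Nx\,f(x)|\varphi(x)|^2
\label{att}
\end{equation}
for all square integrable $\varphi$ with the parity of $\psi$, the value $+\infty$ being allowed. Equation \eqref{res} says that $f=1$ is attainable. The attainable functions do not change when $\psi$ is replaced by $U\psi$. Positive superpositions of attainable functions are attainable. If $f(x)$ is attainable, so is $f(Ax)$ for every invertible real matrix $A$, since ${\cal G}$ contains the operator $\psi(x)\mapsto|\det A|^{1/2}\psi(Ax)$. All the measures below are images of $\sigma$-finite measures on spaces of parameters, so integrals of nonnegative quantities may be interchanged freely.

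The first two rules adapt the Plancherel argument used for reproducing subgroups in [7--9]. Here the operators involved need not form a group.

\medskip\noindent
(A) {\it Let $q:\R^N\to\R^N$ be homogeneous quadratic, with $J=|\det(\partial q/\partial x)|$. Suppose that on a symmetric open set of full measure $J>0$, and $q(x)=q(x')$ only for $x'=\pm x$. Then $|\psi|^2/J$ is attainable from $\psi$.}
\medskip

Indeed, multiplication by $e^{is\cdot q(x)}$, $s\in\R^N$, belongs to ${\cal G}$. As $\varphi^*\psi$ is even, $\la\varphi|e^{is\cdot q}\psi\ra$ is the Fourier transform of $2\varphi^*\psi/J$, regarded as an integrable function of $q$. Plancherel's theorem gives
\begin{equation}
\int d^Ns\,|\la\varphi|e^{is\cdot q}\psi\ra|^2=2(2\pi)^N\int d^Nx\,\frac{|\psi(x)|^2}{J(x)}\,|\varphi(x)|^2 .
\label{planch}
\end{equation}

\noindent
(B) {\it Let $f$ be attainable and depend only on $d$ of the coordinates, $x'\in\R^d$. If $0<\int d^dx'\,f(x')|x'|^{-2b}<\infty$, then $|x'|^{2b-d}$ is attainable.}
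\medskip

This follows by superposing rotations and dilations. With $dR$ the normalized Haar measure on $O(d)$ and $\Omega_d$ the area of the unit sphere in $\R^d$,
\begin{equation}
\int dR\int_0^\infty\frac{d\lambda}{\lambda}\,\lambda^{d-2b}f(\lambda Rx')
=\frac{|x'|^{2b-d}}{\Omega_d}\int d^dx''\,\frac{f(x'')}{|x''|^{2b}} .
\label{avg}
\end{equation}

For $N=1$ and $n$ odd, take $q=x^2$ and $b=1/2$. The integral to be checked is $\int h_n^2x^{-2}dx$, which is finite, and so \eqref{res} holds. The resulting measure $ds\,d\lambda/\lambda$ is the invariant measure of \eqref{one} in other coordinates.

The next two rules add one mode to a state $\chi$ of $N-1$ modes, with coordinates $x'$.

\medskip\noindent
(C) {\it Let $f$ be attainable from $\chi$, and let $z=x_j+ix_k$ with $j<k\leq N-1$. Then $f(x')/|z|^2$ is attainable from $\chi\otimes h_n$ for every $n$.}
\medskip

Let $W(\beta)=\exp i(x_N\,{\rm Re}\,\beta+p_N\,{\rm Im}\,\beta)$ be a displacement of the last mode. The controlled displacement $W(\beta z)$ has a homogeneous quadratic generator and so belongs to ${\cal G}$. For $\varphi$ with the parity of $\chi\otimes h_n$ define
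\begin{equation}
\varphi_\beta(x')=\la W(\beta z)h_n|\varphi(x',\cdot)\ra ,
\end{equation}
the scalar product being taken in the last mode. The parity operator of that mode turns $W(\beta)$ into $W(-\beta)$, so $\varphi_\beta$ has the parity of $\chi$. Moreover $\la\varphi|W(\beta z)(U\chi\otimes h_n)\ra=\la\varphi_\beta|U\chi\ra$. We apply \eqref{att} to $\varphi_\beta$ and then use Moyal's identity $\int d^2\beta\,|\la W(\beta)h_n|g\ra|^2=2\pi\|g\|^2$ [11]. This gives
\begin{equation}
\int d^2\beta\int d\mu(U)\,|\la\varphi_\beta|U\chi\ra|^2=2\pi\int d^Nx\,\frac{f(x')}{|z|^2}\,|\varphi(x)|^2 ,
\end{equation}
as required. Rule (C) is too costly for states at the threshold in \eqref{crit}. For these we use the following.

\medskip\noindent
(D) {\it If $|x'|^{2b-(N-1)}$ is attainable from $\chi$ for both values $b=N/2\pm1/4$, then $1$ is attainable from $\chi\otimes h_0$.}
\medskip

Put $t=\tanh(\kappa/2)$ and $H_b=e^{b\kappa}+\epsilon e^{-b\kappa}$, so that $T(t)=\frac12y^{-N/2}H_{N/2}$. For $d=N-1$ modes \eqref{mehler} gives $G_t(x',\pm x')=(\pi y)^{-d/2}\exp(-e^{\mp\kappa}|x'|^2)$. Let $\mu_b$ be a measure that attains $|x'|^{2b-d}$. Summing \eqref{att} over the $h_{\bf m}$ of parity $\epsilon$ with weights $t^{|{\bf m}|}$ we get
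\begin{equation}
\int d\mu_b\,\la U\chi|t^{\hat n}|U\chi\ra
=\frac12\int d^dx'\,|x'|^{2b-d}\big[G_t(x',x')+\epsilon G_t(x',-x')\big]=C_b\,y^{-d/2}H_b ,
\end{equation}
where $0<C_b<\infty$ since $b>0$. A positive combination of the two measures therefore produces
\begin{equation}
y^{-d/2}(H_{N/2+1/4}+H_{N/2-1/4})=2y^{-d/2}\cosh(\kappa/4)\,H_{N/2}.
\label{two}
\end{equation}
The factor $\cosh(\kappa/4)$ can be cancelled by squeezing the last mode. With $v=1/y=\cosh^2(\kappa/2)$, a vacuum squeezed by $r$ has
\begin{equation}
\la0|D(r)^\dagger t^{\hat n}D(r)|0\ra=(1+y\sinh^2r)^{-1/2}=y^{-1/2}(v+\sinh^2r)^{-1/2}.
\label{vac}
\end{equation}
On the other hand, formulas 15.1.13 and 15.3.1 of [13], followed by a beta integral, give
\begin{align}
\frac1{\cosh(\kappa/4)}&=\Big(\frac2{1+\sqrt v}\Big)^{1/2}={}_2F_1(\tfrac14,\tfrac34;\tfrac32;1-v)
=\frac1{B(\frac34,\frac34)}\int_0^\infty\frac{du\,(v+u)^{-1/4}}{u^{1/4}(1+u)^{5/4}}\nonumber\\
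&=\frac1{B(\frac34,\frac34)B(\frac14,\frac14)}\int_0^\infty\!\!\int_0^\infty
\frac{du\,du'\,(v+u+u')^{-1/2}}{u^{1/4}(1+u)^{5/4}\,u'^{\,3/4}} .
\end{align}
Setting $\sinh^2r=u+u'$ we see that $y^{-1/2}/\cosh(\kappa/4)$ is a positive superposition of the functions \eqref{vac}. The product of this measure with the one in \eqref{two}, suitably normalized, is a measure $\mu$ on $N$-mode states $\Psi=U(\chi\otimes h_0)$ with $\int d\mu\,\la\Psi|t^{\hat n}|\Psi\ra=T(t)$. Let $\Pi_j$ project onto the $j$-photon subspace, of dimension $d_j$. Comparing powers of $t$ gives $\int d\mu\,\|\Pi_j\Psi\|^2=d_j$ for all $j$ of parity $\epsilon$. These subspaces carry inequivalent irreducible representations of the compact group of interferometers. Schur's orthogonality relations now yield
\begin{equation}
\int d\mu\int dV\,|\la\varphi|V\Psi\ra|^2=\sum_j\frac{\|\Pi_j\varphi\|^2}{d_j}\int d\mu\,\|\Pi_j\Psi\|^2=\|\varphi\|^2 ,
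\end{equation}
which proves (D).

The last rule concerns two-mode states whose zero at the origin is just too weak for (B).

\medskip\noindent
(E) {\it Let $\chi(x_1,x_2)$ be a polynomial times $e^{-|x|^2/2}$, of definite parity, and let $b\geq1$ be an integer. Suppose that near the origin $\chi(x)=O(|x|^b)$ and $\chi(x_1,0)=O(|x_1|^{b+1})$, and that $\chi(x_1,0)$ is not identically zero. Then $|x|^{2b-2}$ is attainable from $\chi$.}
\medskip

The map $q=(x_1+ix_2)^2$ has $J=4|x|^2$. Rule (A), applied to $\chi(Ax)$, shows that $|\chi(Ax)|^2/|x|^2$ is attainable for every invertible $A$. If $\chi=O(|x|^{b+1})$ the claim follows from (B), so assume that the zero of $\chi$ has order exactly $b$. For $0\leq\eta\leq1$ put
\begin{equation}
K_\eta(\tau)=e^{-2b\tau}\int_0^{2\pi}\frac{d\phi}{2\pi}\,|\chi(e^\tau\cos\phi,\eta e^\tau\sin\phi)|^2 .
\end{equation}
Taking $A=e^{-\sigma}{\rm diag}(1,\eta)R$ and averaging over rotations $R$, we find that $|x|^{2b-2}K_\eta(\log|x|-\sigma)$ is attainable for $\eta>0$ and all real $\sigma$. It is therefore enough to write the constant $1$ as a positive superposition of translates of the $K_\eta$ with $\eta>0$.

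Taylor's theorem and the boundedness of $\chi$ give, uniformly in $\eta$,
\begin{equation}
K_\eta(\tau)=c_\eta+O(e^\tau)\quad(\tau\leq0)\ ;\qquad K_\eta(\tau)=O(e^{-2\tau})\quad(\tau\geq0).
\label{K1}
\end{equation}
By our hypotheses $c_1>0$, $c_0=0$ and $0<\Gamma\equiv\int K_0\,d\tau<\infty$. The gradient of $|\chi|^2$ is bounded by $C\min(|x|^{2b-1},1)$, whence
\begin{equation}
|K_\eta(\tau)-K_0(\tau)|\leq C\eta\min(1,e^{-\tau})\ ;\qquad c_\eta\leq C\eta .
\label{K2}
\end{equation}
As a first approximation to $1$ take
\begin{equation}
E(\tau)=\frac1\Gamma\int_0^\infty d\sigma\,K_{\eta(\sigma)}(\tau-\sigma)\ ;\quad\eta(\sigma)=\eta_0e^{-\sigma}.
\end{equation}
By \eqref{K1} and \eqref{K2}, $E=1+O((1+\tau)e^{-\tau})$ for $\tau\geq0$. For $\tau\leq0$ we have $E=c+O(e^\tau)$, where $c=\Gamma^{-1}\int_0^\infty c_{\eta(\sigma)}d\sigma\leq C\eta_0$. Choose $\eta_0>0$ so small that $c<1$, and put $\gamma=(1-c)/c_1>0$. The remainder
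\begin{equation}
g=1-E-\gamma K_1
\end{equation}
then decays exponentially as $\tau\to\pm\infty$. So does the derivative $K_1'$, because $K_1$ is a polynomial in $e^\tau$ times $\exp(-e^{2\tau})$.

We remove $g$ by dividing Fourier transforms locally, as in Wiener's Tauberian theory [14]. The transforms $\widehat g$ and $\widehat{K_1'}$ are smooth, and $\widehat{K_1'}(0)=-c_1\neq0$. Hence there is a real Schwartz function $\rho$ with $\widehat\rho\,\widehat{K_1'}=\widehat g$ near the origin. For $L\geq1$ let
\begin{equation}
S(\tau)=\frac{L}{\pi\sinh1}\;\frac{\cosh1-\cos(\tau/L)}{L^2+\tau^2}\ ;\qquad \omega=\gamma S+S'*\rho .
\end{equation}
The Fourier transform of $S$ is $\sinh(1-L|k|)/\sinh1$ for $|k|\leq1/L$ and zero elsewhere. Thus $S$ is a probability density, and $S*\rho*K_1'=S*g$ for large $L$. From the formula for $S$ we also have $|S'(\tau-\sigma)|\leq CL^{-1}(1+\sigma^2)S(\tau)$, with $C$ independent of $L$. Hence $|S'*\rho|\leq CS/L$, and $\omega>0$ for large $L$. Integrating by parts gives $\omega*K_1=\gamma S*K_1+S*g=S*(1-E)$, that is,
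\begin{equation}
1=S*E+\omega*K_1 .
\end{equation}
This is a positive superposition of the required kind, and (E) is proved.

To apply these rules we need interferometers that create zeros in the wave function. For two modes let $V$ replace $a_j^\dagger$ by $\ell_j\cdot a^\dagger$, with $\ell_1=(\cos\theta,i\sin\theta)$ and $\ell_2=(\sin\theta,-i\cos\theta)$. The wave functions $\chi=\chi_{n_1n_2}$ of $V|n_1,n_2\ra$ are the Hermite--Laguerre--Gaussian modes of optics [15]. They are generated by
\begin{equation}
\sum_{n_1,n_2}\frac{s_1^{n_1}s_2^{n_2}}{\sqrt{n_1!\,n_2!}}\,\chi_{n_1n_2}(x)
=\frac1{\sqrt\pi}\exp\Big(\sqrt2\,w\cdot x-\frac{w\cdot w}2-\frac{|x|^2}2\Big),
\label{gen}
\end{equation}
where $w=s_1\ell_1+s_2\ell_2$ and $w\cdot w=(s_1^2-s_2^2)\cos2\theta+2s_1s_2\sin2\theta$. At $\theta=\pi/4$ the exponent is $s_1z+s_2z^*-s_1s_2-|z|^2/2$, with $z=x_1+ix_2$, so that $\chi=O(|x|^{|n_1-n_2|})$. For general $\theta$ we extract coefficients by putting $s_1=e^{i\phi}$, $s_2=1$, which gives $w\cdot w=2e^{i\phi}(\sin2\theta+i\cos2\theta\sin\phi)$. Laplace's integral for the Legendre polynomials is
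\begin{equation}
P_l(\sin2\theta)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,(\sin2\theta+i\cos2\theta\sin\phi)^l .
\end{equation}
Together with $(1-u^2)P_l'(u)=(l+1)[uP_l(u)-P_{l+1}(u)]$ it yields, up to nonzero constants,
\begin{align}
\chi_{l,l}(0)&\propto P_l(\sin2\theta),\label{ll}\\
\partial_1\chi_{l+1,l}(0)&\propto\cos\theta\,P_l(\sin2\theta)+\frac{\sin\theta\cos2\theta}{l+1}\,P_l'(\sin2\theta).\label{l1l}
\end{align}
For $l\geq1$ we can choose $\theta$ so that \eqref{ll} vanishes, and the even function $\chi_{l,l}$ is then $O(|x|^2)$. Every pair of modes can therefore be mixed so that its wave function vanishes at the origin at least to the order
\begin{equation}
m(n_1,n_2)=\begin{cases}|n_1-n_2|,&n_1\neq n_2,\\ 2,&n_1=n_2>0,\\ 0,&n_1=n_2=0.\end{cases}
\label{order}
\end{equation}
This order is at least $1$ unless both modes are empty. It is at least $2$ if, in addition, $n_1+n_2$ is even.

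Two families of pairs also satisfy the hypotheses of (E). The polynomial in $\chi_{n_1n_2}$ has leading part proportional to $(\ell_1\cdot x)^{n_1}(\ell_2\cdot x)^{n_2}$, so $\chi(x_1,0)$ is not identically zero for $0<\theta<\pi/2$. Let $l\geq1$. The expression \eqref{l1l} is positive at $\theta=\pi/4$. It is negative at the point of $(\pi/4,\pi/2]$ where $\sin2\theta$ is the largest zero of $P_l$. It thus vanishes in between, and there the odd function $\chi_{l+1,l}$ satisfies (E) with $b=1$. Hence
\begin{equation}
1\ \mbox{ is attainable from }\ |l+1,l\ra\ ;\quad l\geq1 .
\label{exc1}
\end{equation}
Next let $l\geq2$. Then $P_l$ has a zero in $(0,1)$, so $\chi=\chi_{l,l}$ vanishes at the origin for some $\theta\in(0,\pi/4)$. The sum and the difference of the photon numbers in the modes $\ell_1,\ell_2$ give the equations
\begin{equation}
(a_1^\dagger a_1+a_2^\dagger a_2)\chi=2l\chi\ ;\quad
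\big[\cos2\theta\,(a_1^\dagger a_1-a_2^\dagger a_2)+\sin2\theta\,(x_1p_2-x_2p_1)\big]\chi=0 .
\end{equation}
At $x=0$ they reduce to $\partial_1^2\chi\pm\partial_2^2\chi=0$. Thus $\chi(x_1,0)=O(x_1^4)$, and (E) with $b=2$ shows that $|x|^2$ is attainable. By (C),
\begin{equation}
1\ \mbox{ is attainable from }\ |l,l,n\ra\ ;\quad l\geq2,\ n\geq0 .
\label{exc2}
\end{equation}

We now combine the zeros of several pairs. Let $\chi$ be the product of $M$ mixed pairs, with complex coordinates $x'=(z_1,\dots,z_M)$ and orders $m_1\geq\dots\geq m_M$. Suppose that the total order $m=\sum m_i$ is at least $M+1$, so that $m_1\geq2$. Let $p(1),\dots,p(m)$ be the nondecreasing sequence in which $i$ occurs $m_i$ times, and define
\begin{equation}
q_j=z_{p(j)}\,z_j\ ;\quad j=1,\dots,M .
\label{tree}
\end{equation}
We have $p(1)=1$. For $2\leq j\leq M$ we have $m_1+\dots+m_{j-1}\geq j$, since either all these orders are positive or their sum is $m$. Hence $p(j)<j$. Where all $z_i\neq0$, the value $q_1=z_1^2$ fixes $z_1$ up to sign, and $z_2,\dots,z_M$ then follow in turn. The Jacobian matrix is triangular, with $J=4\prod_{j\leq M}|z_{p(j)}|^2$. Rule (A) applies and produces the attainable function
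\begin{equation}
f=\frac{|\chi|^2}{J}\leq C\,e^{-|x'|^2/2}\prod_{j=M+1}^{m}|z_{p(j)}|^2 .
\label{fb}
\end{equation}
By (B), $|x'|^{2b-2M}$ is attainable for every $b<m$. We draw three conclusions.
\begin{enumerate}
\item[(i)] If $m\geq M+1$, then $1$ is attainable from $\chi$. This is the case $b=M$.
\item[(ii)] If $m\geq M+1$, then $1$ is attainable from $\chi\otimes h_0$. This follows from (D), with $b=M+1/4$ and $b=M+3/4$.
\item[(iii)] If $m\geq M+2$, then $1$ is attainable from $\chi\otimes h_n$ for every $n$. Here (C) gives the function $f/|z_{p(M+1)}|^2$, which is $O(|x'|^2)$ by \eqref{fb}, and (B) applies to it with $d=2M$ and $b=M$.
\end{enumerate}

It remains to check that every state with $N\geq2$ and $|\bn|>N/2$ is covered. Permutations of the modes belong to ${\cal G}$, so we may pair the modes as we please.

For $N=2$ and $|\bn|\geq2$ the order \eqref{order} is at least $2$, and (i) applies, unless the occupation numbers are $l+1$ and $l$ with $l\geq1$. That case is \eqref{exc1}.

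For $N=2M\geq4$ and $|\bn|\geq M+1$ there is always a pairing with $m\geq M+1$. If at most $M$ modes are occupied, pair each of them with an empty mode, which gives $m=|\bn|$. Otherwise at least $M+1\geq3$ modes are occupied, and two of them have the same parity. These form a pair of order at least $2$. At least $M-1$ occupied modes remain, so each of the other pairs can be given one. In both cases (i) applies.

For $N=2M+1\geq5$ we again have $|\bn|\geq M+1$. If some mode is empty, set it aside, pair the others as above and use (ii). If none is empty, set aside one mode from the parity class that has an odd number of members, and pair the others within their classes. Then $m\geq2M\geq M+2$, and (iii) applies.

Finally let $N=3$ and $|\bn|\geq2$. Suppose first that $n_1$ is odd and that another mode is occupied. After mixing modes $2$ and $3$ the wave function obeys $|\psi|^2\leq Cx_1^2|x|^2e^{-|x|^2/2}$. Take
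\begin{equation}
q=(x_1^2-x_2^2-x_3^2,\;2x_1x_2,\;2x_1x_3)\ ;\quad J=8|x_1|\,|x|^2 .
\end{equation}
Since $2x_1^2=|q|+q_1$, this map satisfies the hypothesis of (A) on $x_1\neq0$. We have $|\psi|^2/J\leq C|x_1|e^{-|x|^2/2}$, and (B) with $b=3/2$ shows that $1$ is attainable. In the cases that remain, up to permutation, either one mode alone is occupied or all the $n_j$ are even. If there is an empty mode, the other two form a pair of order at least $2$ and (ii) applies. Otherwise the $n_j$ are positive even numbers. If they are distinct, two of them differ by at least $4$ and (iii) applies. If two are equal we use \eqref{exc2}. This completes the proof of \eqref{crit}.

Except where (E) is used, the measures obtained are explicit. As an example take $N=2M$ and the state $|m,0,\dots,0\ra$ with $m>M$. Mixing the first two modes gives $\psi=z_1^me^{-|x|^2/2}/\sqrt{\pi^Mm!}$, and \eqref{tree} becomes $q_j=z_1z_j$, a complex version of the map behind the shearlet groups of [7,10]. Let $|R,\lambda,s\ra$ be the state with wave function $\lambda^M(e^{is\cdot q}\psi)(\lambda Rx)$. Evaluating the Gaussian integral in \eqref{avg} and using \eqref{planch} we obtain
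\begin{equation}
\frac{4\,m!\,(m-1)!}{(4\pi)^M(M-1)!\,(m-M)!\,\Gamma(m-M)}
\int_{O(2M)}\!dR\int_0^\infty\frac{d\lambda}\lambda\int d^{2M}s\;|R,\lambda,s\ra\la R,\lambda,s|=I_\epsilon .
\end{equation}
The threshold appears here as the pole of $\Gamma(m-M)$ at $m=N/2$. For $M=1$ this formula, like conclusion (i), is the reproducing formula of the similitude group [7,8] restricted to one parity sector.

The estimate \eqref{growth} used only the degree of $Q$. It therefore also excludes every superposition, of definite parity, of Fock states with at most $N/2$ photons. Thus $\lfloor N/2\rfloor+1$ is the least number of photons with which any fiducial state can resolve the identity in a parity sector of $N$ modes, and every Fock state with that many photons does so. We are not aware of an earlier statement of this threshold or of the criterion \eqref{crit}.

\bigskip
\noindent{\bf References}
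\begin{enumerate}
\item M.S. Kim, F.A.M. de Oliveira and P.L. Knight, Phys. Rev. A {\bf 40}, 2494 (1989).
\item D.A. Trifonov, {\it Robertson intelligent states}, arXiv:quant-ph/9701018.
\item A. Perelomov, {\it Generalized coherent states and their applications} (Springer, Berlin, 1986).
\item S. Chaturvedi, {\it A direct proof of completeness of squeezed odd-number states}, arXiv:quant-ph/9608036.
\item G. Asadi Cordshooli and M. Mirzaee, arXiv:2607.12822, Sec. 7.
\item C. Brif, A. Vourdas and A. Mann, J. Phys. A {\bf 29}, 5873 (1996).
\item E. Cordero, F. De Mari, K. Nowak and A. Tabacco, J. Fourier Anal. Appl. {\bf 12}, 157 (2006).
\item E. Cordero and A. Tabacco, {\it Triangular subgroups of $Sp(d,\R)$ and reproducing formulae}, arXiv:1402.4604.
\item F. De Mari and E. De Vito, {\it A mock metaplectic representation}, arXiv:1109.5533; G.S. Alberti, F. De Mari, E. De Vito and L. Mantovani, arXiv:1212.2743.
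\item W. Czaja and E.J. King, Numer. Funct. Anal. Optim. {\bf 33}, 872 (2012).
\item G.B. Folland, {\it Harmonic analysis in phase space} (Princeton University Press, Princeton, 1989).
\item V. Bargmann, Comm. Pure Appl. Math. {\bf 14}, 187 (1961). For the degree of $Q$ as an invariant of Gaussian operations see U. Chabaud, D. Markham and F. Grosshans, Phys. Rev. Lett. {\bf 124}, 063605 (2020).
\item M. Abramowitz and I.A. Stegun, {\it Handbook of mathematical functions} (Dover, New York, 1970).
\item N. Wiener, Ann. Math. {\bf 33}, 1 (1932).
\item E.G. Abramochkin and V.G. Volostnikov, J. Opt. A {\bf 6}, S157 (2004).
\end{enumerate}
\end{document}
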